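\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Exact Bose Fermi Sum Rules for Bogoliubov Transforms\\ in Anisotropic Cosmology}

\bigskip
ABSTRACT
\end{center}

An evolving universe creates both ordinary particles and their supersymmetric partners. This paper uses the supersymmetric hamiltonian of the mode equations to obtain exact results for this creation in Bianchi I geometries of arbitrary anisotropy. The vacuum decay exponent of the photon is exactly $1/160\pi$ times the integral of the squared Weyl tensor, so the weak field formula has no corrections. The exponent of the massless photino is exactly one quarter of this if the directional Hubble rates keep their order, or if the accumulated anisotropy is below $2\pi$. The threshold $2\pi$ is sharp. Without these conditions, and for any fermion mass, a local upper bound holds. It gives an optimal bound on the density of fermionic dark matter created between any two times in a flat Robertson Walker universe. For massless scalars a necessary and sufficient condition for exactness is found.

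\section*{1. INTRODUCTION}

Gravitation couples to every field, so the early universe creates normal and dark matter together. The amounts are given by Bogoliubov transforms, and these can be solved only for special scale factors [Ref 1,2]. Patwardhan [Ref 3] pointed to a formal similarity between the cosmological mode equations and the hamiltonian of supersymmetric quantum mechanics, and proposed it as a framework for the creation of Bose and Fermi partners. The cases considered there are a solvable isotropic model and slight anisotropy. No quantitative relation between the partners is obtained.

For weak anisotropy, Zel'dovich and Starobinsky found that the creation of conformal massless particles is proportional to the squared Weyl tensor [Ref 4]. This was developed in [Ref 5], and general metrics have been treated to second order in the curvature [Ref 6]. Strong curvature has been treated by resummation in conformally flat geometries [Ref 7]. The closest earlier work is that of Ageeva and Stepanov [Ref 8]. They apply the Korteweg de Vries trace identities to scalar and tensor perturbations of a flat Robertson Walker universe, and obtain exact sum rules and lower bounds on graviton production. For fermions, recent work gives bounds on single modes and approximations to the total number [Ref 9].

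In this paper exact sum rules are obtained for spins $0$, $\frac12$ and $1$ with no assumption of isotropy or weak curvature. Write the vacuum persistence probability as $e^{-\Gamma\cdot{\rm Vol}}$, with Vol the comoving volume, and put
\[
{\cal C}=\int C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}\sqrt{-g}\,dt .
\]
For the photon and its massless partner the results are
\[
\Gamma_\gamma=\frac{\cal C}{160\pi},\qquad
\Gamma_F=\frac{\cal C}{640\pi},\qquad
\Gamma_F\le\frac{31}{28}\,\frac{\cal C}{640\pi}.
\]
The first and third hold in every Bianchi I geometry whose shear decays as specified in Section 4. The second holds under either of two geometric conditions, and can fail without them. The third extends to massive fermions.

The trace identities themselves are classical [Ref 10,11]. To my knowledge the new results are their exact reduction to $\cal C$ at finite anisotropy, the conditions for this reduction, and the fermion bound. The fields are free and the geometry is prescribed. The background is not assumed to preserve spacetime supersymmetry.

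\section*{2. THE SUPERSYMMETRIC HAMILTONIAN OF A FIELD MODE}

Let $s=+1$ in the Bose case and $s=-1$ in the Fermi case. The Maxwell, Weyl and Dirac equations will be reduced to
\begin{equation}\label{sys}
\partial_\tau\psi_1=-i\lambda\psi_1+s\,q^\dagger\psi_2,\qquad
\partial_\tau\psi_2=i\lambda\psi_2+q\,\psi_1 .
\end{equation}
Here $\lambda$ is the wave number, and $q(\tau)$ is a $d\times d$ matrix independent of $\lambda$. This is the eigenvalue equation ${\cal Q}\psi=\lambda\psi$ for the charge
\[
{\cal Q}=\begin{pmatrix} i\partial_\tau&-is\,q^\dagger\\ iq&-i\partial_\tau\end{pmatrix}.
\]
Its square is
\begin{equation}\label{ham}
{\cal H}={\cal Q}^2=
\begin{pmatrix}-\partial_\tau^2+s\,q^\dagger q&0\\0&-\partial_\tau^2+s\,qq^\dagger\end{pmatrix}
+\begin{pmatrix}0&s\,q_\tau^\dagger\\ q_\tau&0\end{pmatrix}.
\end{equation}
For $s=1$ and real scalar $q=W$ this is $-\partial_\tau^2+W^2+\sigma_1W_\tau$. Up to a constant rotation it is the supersymmetric hamiltonian of [Ref 3,12].

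In the Bose case $\cal Q$ is self adjoint and ${\cal H}\ge0$. In the Fermi case only ${\cal Q}^\dagger=\sigma_3{\cal Q}\sigma_3$ holds, the last matrix in (\ref{ham}) is antihermitian, and complex eigenvalues can occur. These eigenvalues are the only obstruction to an exact Fermi sum rule.

\section*{3. BOGOLIUBOV TRANSFORMS AND TRACE IDENTITIES FOR BOSE AND FERMI SYSTEMS}

Put $(\psi_1,\psi_2)=e^{-i\lambda\tau}(\alpha,b)$. The incoming matrix solution obeys
\[
\alpha(\tau)=1+s\int_{-\infty}^\tau q^\dagger b\,d\tau',\qquad
b(\tau)=\int_{-\infty}^\tau e^{2i\lambda(\tau-\tau')}q\,\alpha\,d\tau' .
\]
The Bogoliubov coefficients are the limits of $\alpha$ and $\beta=e^{-2i\lambda\tau}b$ at $\tau=+\infty$. For real $\lambda$ they satisfy $\alpha^\dagger\alpha-s\beta^\dagger\beta=1$. The eigenvalues $\nu_i$ of $\beta^\dagger\beta$ are the occupation numbers. With $A(\lambda)=\det\alpha(+\infty)$,
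\[
|A|^2=\prod_i(1+s\nu_i),
\]
and the probability that no pair is created in the mode is $|A|^{-2s}$ [Ref 2].

For $q\in L^1$ the Volterra series converges uniformly on $\Im\lambda\ge0$. Hence $A$ is continuous there, analytic in the interior, and continuous in $q\in L^1$. It is entire when $q$ has compact support. Three further properties are required.

\medskip
\noindent{\bf (a) Trace identities.} {\it Let $q$ be smooth, and integrable together with its first four derivatives. Suppose that $A$ has no zeros in $\Im\lambda\ge0$, or that $q$ has compact support. Let $\lambda_j$ be the zeros in $\Im\lambda>0$, with multiplicity. Then}
\begin{align}
\int_{\mathbb R}\log|A|^2d\lambda&=s\pi\int\tr q^\dagger q\,d\tau+4\pi\sum_j\Im\lambda_j,\label{t0}\\
\int_{\mathbb R}\lambda^2\log|A|^2d\lambda&=\frac{s\pi}{4}I+\frac{4\pi}{3}\sum_j\Im(\lambda_j^3),\label{t2}
\end{align}
{\it where} $I=\int[\tr q_\tau^\dagger q_\tau+s\tr(q^\dagger q)^2]\,d\tau$.

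\smallskip
These are the Zakharov Shabat identities [Ref 11]. The derivation is included to fix the constants and hypotheses. With $r=b\alpha^{-1}$ and $\zeta=2i\lambda$,
\begin{equation}\label{ric}
r_\tau=\zeta r+q-s\,rq^\dagger r,\qquad (\log\det\alpha)_\tau=s\tr q^\dagger r .
\end{equation}
The formal solution $\sum r_l\zeta^{-l}$ has
\[
r_1=-q,\qquad r_2=-q_\tau,\qquad r_3=-q_{\tau\tau}+s\,qq^\dagger q .
\]
Its truncation $\tilde r$ after four terms solves (\ref{ric}) up to a remainder of $L^1$ norm $O(|\zeta|^{-4})$. Since $\Re\zeta\le0$, Gronwall's inequality gives $r-\tilde r=O(|\zeta|^{-4})$ uniformly while $\|r\|\le1$. For large $|\zeta|$ this therefore holds for all $\tau$. Thus, uniformly in the closed half plane,
\[
\log A=\frac{c_1}{\lambda}+\frac{c_2}{\lambda^2}+\frac{c_3}{\lambda^3}+O(|\lambda|^{-4}),
\]
\[
c_1=\frac{is}{2}\int\tr q^\dagger q,\qquad c_2=\frac s4\int\tr q^\dagger q_\tau,\qquad c_3=\frac{is}{8}I .
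\]
All three coefficients are imaginary, and the zeros are finite in number.

Multiply $A$ by $\prod_j(\lambda-\bar\lambda_j)/(\lambda-\lambda_j)$. The product $\tilde A$ has no zeros in the open half plane and has the same modulus on the real line. Its coefficients are $\tilde c_l=c_l+(2i/l)\sum_j\Im(\lambda_j^l)$. Cauchy's theorem on a half disc gives
\[
\int_{-R}^R\lambda^2\log\tilde A\,d\lambda=2R\tilde c_2-i\pi\tilde c_3+O(1/R).
\]
Real zeros of an entire $A$ give only logarithmic singularities and add nothing. The real part is (\ref{t2}). The same argument without the factor $\lambda^2$ gives (\ref{t0}).

\medskip
\noindent{\bf (b) Absence of zeros.} {\it Let $d=1$, $\ell=\int|q|d\tau$ and $\Im\lambda\ge0$. In the Bose case $A\ne0$ and $|A|\le\cosh\ell$. In the Fermi case $|A|\ge\cos\ell$ if $\ell<\pi/2$.}

\smallskip
The Fermi threshold is that of Klaus and Shaw [Ref 13]. From (\ref{ric}),
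\[
\partial_\tau|r|^2=-4\Im\lambda\,|r|^2+2\Re(\bar rq)(1-s|r|^2).
\]
With $\ell(\tau)=\int_{-\infty}^\tau|q|$, comparison gives $|r|\le\tanh\ell(\tau)$ for $s=1$ and $|r|\le\tan\ell(\tau)$ for $s=-1$. The second equation of (\ref{ric}) then bounds $|\log\alpha|$ by $\log\cosh\ell$ and by $-\log\cos\ell$ respectively.

\medskip
\noindent{\bf (c) An inequality for fermions.} {\it For $s=-1$, any $d$, and any $q\in L^1\cap H^1$,}
\begin{equation}\label{fb}
-\int_{\mathbb R}\lambda^2\log|A|^2d\lambda\le\frac\pi4\int\tr q_\tau^\dagger q_\tau\,d\tau .
\end{equation}

The proof compares $\cal H$ with its hermitian part, by the method of Frank, Laptev, Lieb and Seiringer [Ref 14]. It uses the following theorem of Laptev and Weidl [Ref 15]. For a hermitian matrix potential $U\ge0$, the negative eigenvalues $-\kappa_j^2$ of $-\partial_\tau^2-U$ on the line satisfy
\begin{equation}\label{lw}
\sum_j\kappa_j^3\le\frac3{16}\int\tr U^2\,d\tau .
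\end{equation}

First let $q$ be smooth with compact support, and let $A$ have a zero of order $\rho$ at $\lambda_j$. By the local Smith form there are analytic vectors $f_i(\lambda)$, independent at $\lambda_j$, such that $\alpha(+\infty)f_i$ vanishes to order $\rho_i$ and $\sum\rho_i=\rho$. The solution $\psi f_i$ is $(e^{-i\lambda\tau}f_i,0)$ to the left of the support and $(e^{-i\lambda\tau}\alpha f_i,e^{i\lambda\tau}\beta f_i)$ to the right. Its $\lambda$ derivatives of order less than $\rho_i$ at $\lambda_j$ decay at both ends and form a Jordan chain of $\cal Q$. So $\lambda_j$ is an eigenvalue of algebraic multiplicity at least $\rho$.

The nonreal spectrum of $\cal Q$ is discrete, since $\cal Q$ is a bounded, relatively compact perturbation of $i\sigma_3\partial_\tau$. The relation ${\cal Q}^\dagger=\sigma_3{\cal Q}\sigma_3$ then shows that $\bar\lambda_j$ is an eigenvalue of the same multiplicity.

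Take the sum of the root spaces of all $\lambda_j$ and $\bar\lambda_j$. Choose in it an orthonormal basis $\varphi_l$ in which $\cal H$ is triangular. Let ${\cal H}_0$ be the first matrix in (\ref{ham}). The numbers $\langle\varphi_l,{\cal H}_0\varphi_l\rangle$ are the real parts of the diagonal entries, so they include each $\Re(\lambda_j^2)$ twice. Jensen's inequality for the convex function $t_-^{3/2}$, where $t_\pm=\max(\pm t,0)$, and then (\ref{lw}) give
\[
2\sum_j(\Re\lambda_j^2)_-^{3/2}\le{\rm Tr}\,({\cal H}_0)_-^{3/2}\le2\cdot\frac3{16}\int\tr(q^\dagger q)^2d\tau .
\]
For $\lambda=X+iY$ with $Y>0$,
\[
-\Im(\lambda^3)=Y^3-3X^2Y\le(Y^2-X^2)_+^{3/2},
\]
because $1-3t\le(1-t)_+^{3/2}$ for $t\ge0$. Hence
\[
-\frac{4\pi}3\sum_j\Im(\lambda_j^3)\le\frac\pi4\int\tr(q^\dagger q)^2d\tau .
\]
The right side exactly cancels the quartic term in (\ref{t2}), and (\ref{fb}) follows. For general $q$, approximate in $L^1\cap H^1$ and apply Fatou's lemma to $-\log|A|^2\ge0$.

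\section*{4. BIANCHI I SPACETIME AND THE BOSE FERMI MODE EQUATIONS}

The general Bianchi I metric, which need not be diagonal, is
\[
ds^2=a^2(\eta)\,[d\eta^2-h_{ij}(\eta)dx^idx^j],\qquad\det h=1 .
\]
A prime denotes $d/d\eta$, cosmic time is $dt=a\,d\eta$, and $H=a'/a^2$. A parallel propagated coframe is given by $h=J^TJ$ and $J'=\frac12Jh^{-1}h'$. The shear $\Sigma=J'J^{-1}$ is symmetric and traceless. For a diagonal metric with directional Hubble rates $H_i$ it is $a\,{\rm diag}(H_i-H)$.

{\it Throughout, the metric is smooth, and $\Sigma$ and its first four derivatives are integrable over $\eta\in\mathbb R$.} No smallness is assumed. A shear of compact support in a shorter range of $\eta$ is extended by zero. The metric $h$ has limits at $\eta=\pm\infty$, and these define the in and out vacua of the conformally invariant fields. Put
\[
S=\tr\Sigma^2,\qquad L=\int(\Sigma_{\max}-\Sigma_{\min})\,d\eta=\int(H_{\max}-H_{\min})\,dt ,
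\]
where the subscripts denote extreme eigenvalues. The number $L$ is the accumulated anisotropy.

The Gauss Codazzi equations give $a^2R=6a''/a+S$. For $a=1$ the Weyl tensor has no magnetic part, and its electric part is, up to sign, ${\cal E}=\frac12\Sigma'+\Sigma^2-\frac13S$. Its square is $8\tr{\cal E}^2$. Now $\tr\Sigma^4=S^2/2$, the term $\tr\Sigma^2\Sigma'$ is a total derivative, and $\cal C$ is conformally invariant. Therefore
\begin{equation}\label{C}
{\cal C}=\int\Big(2\tr\Sigma'^2+\frac43S^2\Big)d\eta .
\end{equation}

Write the wave vector as $k=\lambda\hat k$ with $|\hat k|=1$. Its frame components are $p=\lambda wn$, where $wn=J^{-T}\hat k$, $w>0$ and $|n|=1$. Complete $n$ to a right handed frame $(e_1,e_2,n)$ rotating with angular velocity $n\times n'$. Put $v=(e_1+ie_2)/\sqrt2$. Regarding $\Sigma$ as a bilinear form, define
\[
x=\Sigma(n,n),\qquad y=\Sigma(n,v),\qquad z=\Sigma(v,v).
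\]
Then $\Sigma(v,\bar v)=-x/2$, and $p'=-\Sigma p$ gives
\begin{equation}\label{frame}
w'=-xw,\qquad n'=-\bar yv-y\bar v,\qquad v'=yn .
\end{equation}
For each direction use the time $d\tau=w\,d\eta$ and write $q=G/w$. The coupling $G$ is now found for each field, after the conformal rescaling that removes $a$.

\medskip
\noindent{\bf Photon.} In the orthonormal frame, $F=E+iB$ obeys $F'=p\times F+\Sigma F$ and $p\cdot F=0$. Since $v\times n=iv$,
\[
(v\cdot F)'=(i\lambda w-x/2)\,v\cdot F+z\,\bar v\cdot F .
\]
The equation for $\bar v\cdot F$ has the conjugate coefficients. So $\psi_1=w^{-1/2}\bar v\cdot F$ and $\psi_2=w^{-1/2}v\cdot F$ satisfy (\ref{sys}) with
\begin{equation}\label{Gg}
s=1,\qquad G=z .
\end{equation}
In a static region these are, up to a common constant and phases, the annihilation operator of momentum $k$ and one helicity and the creation operator of momentum $-k$ and the other helicity. The factor $w^{1/2}$ is the usual square root of the frequency.

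\medskip
\noindent{\bf Massless photino.} The Weyl equation is $i\chi'=(\sigma\cdot p)\chi$. Let $u_\pm$ be the eigenspinors of $\sigma\cdot n$ that rotate with the frame. From $u_\pm'=-\frac i2\sigma\cdot(n\times n')u_\pm$,
\[
u_+'=-\frac{y}{\sqrt2}u_-,\qquad u_-'=\frac{\bar y}{\sqrt2}u_+ .
\]
Hence $\chi=\psi_1u_++\psi_2u_-$ satisfies (\ref{sys}) with
\begin{equation}\label{Gf}
s=-1,\qquad G=y/\sqrt2 .
\end{equation}

\medskip
\noindent{\bf Massive fermion.} With $M=ma$, the Dirac equation is
\[
i\chi_R'=(\sigma\cdot p)\chi_R+M\chi_L,\qquad i\chi_L'=-(\sigma\cdot p)\chi_L+M\chi_R .
\]
Expand in $u_\pm$, and take $\psi_1=(\chi_{R+},\chi_{L-})$ and $\psi_2=(\chi_{R-},\chi_{L+})$. This gives (\ref{sys}) with
\begin{equation}\label{Gm}
s=-1,\qquad G=\begin{pmatrix}y/\sqrt2&-iM\\-iM&-\bar y/\sqrt2\end{pmatrix}.
\end{equation}
A Dirac field is two Majorana fields of equal mass, so the Majorana results are half the Dirac results.

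\medskip
The function $w$ stays between positive constants. By (\ref{frame}), the potentials from (\ref{Gg}) and (\ref{Gf}) therefore have the integrability required in 3(a). In all three cases each $k\in\mathbb R^3$ labels $d$ pairs of oscillators. For $\lambda<0$ the components $\psi_1$ and $\psi_2$ exchange roles. This does not change the formula for the $\nu_i$, since the diagonal blocks of a matrix in $U(d,d)$ or $U(2d)$ have the same singular values.

The decay exponent and the number of particles per comoving volume are thus
\begin{equation}\label{Gam}
\Gamma=\frac{s}{4\pi^2}\Big\langle\int_{\mathbb R}\lambda^2\log|A|^2d\lambda\Big\rangle_{\hat k},\qquad
N=2\int\frac{d^3k}{(2\pi)^3}\sum_i\nu_i ,
\end{equation}
where brackets denote the average over the unit sphere. Since $\log(1+\nu)\le\nu\le-\log(1-\nu)$,
\begin{equation}\label{NG}
N\ge2\Gamma\ \ \mbox{for bosons},\qquad N\le2\Gamma\ \ \mbox{for fermions}.
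\end{equation}

\section*{5. BOSE FERMI SUM RULES ON CURVED SPACETIME}

The angular average of $I$ can be done exactly. By (\ref{frame}), $q_\tau=w^{-2}DG$ with $DG=G'+xG$. The integrand of $I$ in conformal time therefore carries a factor $w^{-3}$. Since $\det J=1$, this is precisely the Jacobian in $d\Omega_n=w^{-3}d\Omega_{\hat k}$. The dependence on the earlier history drops out:
\begin{equation}\label{local}
\langle I\rangle_{\hat k}=\int d\eta\,\big\langle\tr(DG)^\dagger DG+s\tr(G^\dagger G)^2\big\rangle_n .
\end{equation}
The same holds for each of the two terms separately. From (\ref{frame}),
\begin{align*}
Dz&=\Sigma'(v,v)+2y^2+xz,\\
Dy&=\Sigma'(n,v)+\tfrac52xy-\bar yz,\\
x'&=\Sigma'(n,n)-4|y|^2 .
\end{align*}

The averages needed are rotation invariant polynomials in $\Sigma$ and $\Sigma'$. A term quadratic in $\Sigma'$ is a multiple of $\tr\Sigma'^2$. A term linear in $\Sigma'$ and quadratic in $\Sigma$ is a multiple of $\tr\Sigma^2\Sigma'$, because spin 2 occurs once in the symmetric square of spin 2. Such a term integrates to zero. A term quartic in $\Sigma$ is a multiple of $S^2$, because the invariants of $\Sigma$ are generated by $\tr\Sigma^2$ and $\tr\Sigma^3$.

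The coefficients can therefore be read from the single matrix ${\rm diag}(-1,-1,2)$, for which $S=6$. Let $c=n_3$, which is uniform on $[-1,1]$, and let $u=1-c^2$. With a suitable phase of $v$,
\[
x=3c^2-1,\qquad y=3c\sqrt{u/2},\qquad z=3u/2 .
\]
This gives $\langle x^2\rangle=2S/15$, $\langle|y|^2\rangle=S/10$ and $\langle|z|^2\rangle=S/5$. The same coefficients apply to $\Sigma'$. The quartic averages are
\begin{align*}
\langle|2y^2+xz|^2\rangle&=\tfrac94\langle u^2(9c^2-1)^2\rangle=\tfrac{96}{35},&
\langle|z|^4\rangle&=\tfrac{81}{16}\langle u^4\rangle=\tfrac{72}{35},\\
\tfrac12\langle|\tfrac52xy-\bar yz|^2\rangle&=\tfrac94\langle uc^2(9c^2-4)^2\rangle=\tfrac{93}{70},&
\tfrac14\langle|y|^4\rangle&=\tfrac{81}{16}\langle u^2c^4\rangle=\tfrac9{70}.
\end{align*}
Dividing these by $S^2=36$ and using (\ref{C}) gives, for every shear history,
\begin{align}
\int\langle|Dz|^2+|z|^4\rangle d\eta&=\int\Big(\frac{\tr\Sigma'^2}{5}+\frac{2S^2}{15}\Big)d\eta=\frac{\cal C}{10},\label{a1}\\
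\int\langle\tfrac12|Dy|^2-\tfrac14|y|^4\rangle d\eta&=\int\Big(\frac{\tr\Sigma'^2}{20}+\frac{S^2}{30}\Big)d\eta=\frac{\cal C}{40},\label{a2}\\
\int\langle\tfrac12|Dy|^2\rangle d\eta&=\int\Big(\frac{\tr\Sigma'^2}{20}+\frac{31S^2}{840}\Big)d\eta\le\frac{31}{28}\,\frac{\cal C}{40}.\label{a3}
\end{align}
The opposite signs of the quartic terms, fixed by the statistics, are just those needed to produce the same invariant in (\ref{a1}) and (\ref{a2}).

\subsection*{5.1 The photon}

By 3(b) there are no zeros. Equations (\ref{t2}), (\ref{Gam}), (\ref{local}) and (\ref{a1}) give the first result.

{\it In every geometry of Section 4,}
\begin{equation}\label{R1}
\boxed{\ \Gamma_\gamma=\frac{\cal C}{160\pi}\ }
\end{equation}

\subsection*{5.2 The massless photino}

Here $|G|=|n'|/2$, so $\ell$ is half the length of the curve $n(\eta)$ on the sphere. The speed $|n'|=|\Sigma n-xn|$ is the standard deviation of $\Sigma$ in the state $n$. It is at most $(\Sigma_{\max}-\Sigma_{\min})/2$. Hence $\ell\le L/4$.

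Suppose instead that the metric is diagonal with $H_1\ge H_2\ge H_3$ at all times. Discard the null set of directions with some $k_i=0$. The ratios $|p_2/p_1|$, $|p_3/p_1|$ and $|p_3/p_2|$ are nondecreasing and have finite nonzero limits. So $n$ stays in one octant, and its polar and azimuthal angles about the first axis are monotone. Each changes by less than $\pi/2$. The length of the curve is less than $\pi$, and $\ell<\pi/2$ however large $L$ is.

With 3(b), (\ref{t2}) and (\ref{a2}) this gives the second result.

{\it If $L<2\pi$, or if the metric is diagonal and its Hubble rates keep their order, then}
\begin{equation}\label{R2}
\boxed{\ \Gamma_F=\frac{\cal C}{640\pi}=\frac14\Gamma_\gamma\ }
\end{equation}
For any shear of compact support, the same equations give
\begin{equation}\label{R2b}
\Gamma_F=\frac{\cal C}{640\pi}-\frac1{3\pi}\Big\langle\sum_j\Im(\lambda_j^3)\Big\rangle_{\hat k}.
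\end{equation}

\subsection*{5.3 Sharpness of the threshold}

{\it For every $L>2\pi$ there is a geometry with accumulated anisotropy $L$ and $\Gamma_F<{\cal C}/640\pi$.}

Choose a smooth $f\ge0$ of compact support with $2\int f=L$. Take $J=1$ in the past and
\[
\Sigma=\varepsilon f(\varepsilon\eta)\begin{pmatrix}0&0&\cos2\eta\\0&0&\sin2\eta\\\cos2\eta&\sin2\eta&0\end{pmatrix}.
\]
The eigenvalues are $0$ and $\pm\varepsilon f$, so the accumulated anisotropy is $L$. The estimates below hold on an interval of length $O(1/\varepsilon)$ containing the support.

Integration by parts shows that $P=\int_{-\infty}^\eta\Sigma$ and $\int_{-\infty}^\eta P$ are $O(\varepsilon)$. Write $J^{-T}=e^{-P}K$. Then
\[
K'=\big(-\tfrac12[P,\Sigma]+O(\varepsilon^3)\big)K .
\]
The commutator is antisymmetric and $O(\varepsilon^2)$. So $K=1+O(\varepsilon)$ and $K^TK=1+O(\varepsilon^2)$. It follows that $w=1-P(\hat k,\hat k)+O(\varepsilon^2)$, and hence $\tau=\eta+O(\varepsilon)$ for a suitable origin. Also $n=\hat k+O(\varepsilon)$. Integrating $v'=\Sigma(n,v)n$ by parts gives $v=v_0+O(\varepsilon)$, with $v_0$ the initial value. Therefore
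\[
G=\varepsilon f(\varepsilon\eta)\,(\gamma e^{2i\eta}+\tilde\gamma e^{-2i\eta})+O(\varepsilon^2),
\]
with constants $\gamma,\tilde\gamma$. The modulus $|\gamma|$ is continuous in $\hat k$. It is $\frac12$ at $\hat k=(0,0,1)$ and $0$ at $\hat k=(0,0,-1)$. So $\pi/2<|\gamma|L/2<3\pi/2$ on a nonempty open set of directions.

Put $T=\varepsilon\eta$ and $\lambda=1+\varepsilon\mu$. Then
\[
\frac{d\beta}{dT}=\big[f(T)(\gamma+\tilde\gamma e^{-4iT/\varepsilon})e^{-2i\mu T}+O(\varepsilon)\big]\alpha ,
\]
and similarly for $\alpha$. One integration by parts and Gronwall's inequality remove the oscillating term as $\varepsilon\to0$. Thus $A(1+\varepsilon\mu)$ tends, locally uniformly in $\mu$, to the coefficient $A_0(\mu)$ of the potential $\gamma f(T)$.

The constant phase of $\gamma$ does not affect $A_0$, so $A_0$ is real on the imaginary axis. It tends to $1$ at $i\infty$, while $A_0(0)=\cos(|\gamma|L/2)<0$ on the open set. Hence $A_0(i\mu_0)=0$ for some $\mu_0>0$. By Hurwitz's theorem $A$ has a zero $1+i\varepsilon\mu_0+o(\varepsilon)$. For this zero $\Im(\lambda^3)=3\varepsilon\mu_0+o(\varepsilon)$.

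The other zeros cannot cancel this. Since $|A|\le1$ on the real line, (\ref{t0}) gives $\sum_j\Im\lambda_j\le\frac14\int|q|^2=O(\varepsilon)$, uniformly in $\hat k$. Also $\Im(\lambda_j^3)\ge-(\Im\lambda_j)^3$. So the negative terms total $O(\varepsilon^3)$. Fatou's lemma now gives
\[
\liminf_{\varepsilon\to0}\ \varepsilon^{-1}\Big\langle\sum_j\Im(\lambda_j^3)\Big\rangle_{\hat k}>0,
\]
and (\ref{R2b}) proves the claim. As ${\cal C}=O(\varepsilon)$, the deficit remains a finite fraction of the total.

\subsection*{5.4 Fermions of any mass in any shear}

For $m=0$, equations (\ref{fb}), (\ref{Gam}) and (\ref{a3}) bound $\Gamma_F$ directly.

For $m>0$, let $\Sigma$ be supported in $[\eta_1,\eta_2]$. Take as in and out vacua the ground states of the Dirac hamiltonian at $\eta_1$ and $\eta_2$. These are the usual vacua when the geometry is static outside the interval. Continue $M$ linearly to zero over a further time $T$ at each end. The potential from (\ref{Gm}) is then in $L^1\cap H^1$, so (\ref{fb}) applies. Its angular average is given by
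\[
\tfrac12\langle\tr(DG)^\dagger DG\rangle_n=\langle\tfrac12|Dy|^2\rangle_n+M'^2+\tfrac2{15}M^2S .
\]

The two added intervals contribute $[M(\eta_1)^2+M(\eta_2)^2]/T$ to the time integral. On them $p$ is constant and the energy gap is at least $2|p|$. For $k\ne0$ the adiabatic theorem [Ref 16] states that the evolution carries the negative energy subspace to the negative energy subspace with error $O(1/T)$. So $|A|^2$ tends to the vacuum persistence probability of that mode between $\eta_1$ and $\eta_2$. Fatou's lemma as $T\to\infty$, with (\ref{a3}) and (\ref{NG}), gives the third result.

{\it For a Majorana fermion of mass $m\ge0$, with no restriction on $L$ or on the Hubble rates,}
\begin{equation}\label{R3}
\boxed{\ \frac{N_F}2\le\Gamma_F\le\frac{31}{28}\,\frac{\cal C}{640\pi}
+\frac{m^2}{16\pi}\int_{\eta_1}^{\eta_2}\Big(a'^2+\frac2{15}a^2S\Big)d\eta\ }
\end{equation}

The constant $1/16\pi$ cannot be lowered. For $\Sigma=0$ the mixing angle of the hamiltonian is $\arctan(M/|k|)$. As $m\to0$, first order perturbation theory at fixed $k\ne0$ gives
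\[
\frac{\nu_k}{m^2}\to\frac1{4|k|^2}\Big|\int_{\eta_1}^{\eta_2}a'e^{-2i|k|\eta}d\eta\Big|^2 .
\]
Fatou's lemma and Plancherel's theorem give $\liminf N_F/m^2\ge\frac1{8\pi}\int a'^2d\eta$, which meets (\ref{R3}).

\subsection*{5.5 Scalar partners}

Let a real scalar obey $(\Box+\xi R)\phi=0$, and let the geometry be static outside a bounded time interval. With $Z=aw^{1/2}$, the function $\chi=Z\phi$ satisfies
\[
-\chi_{\tau\tau}+V\chi=\lambda^2\chi,\qquad V=W_\tau+W^2-\xi a^2R/w^2,\qquad W=Z_\tau/Z .
\]
For $\xi=0$ this is one component of the supersymmetric hamiltonian. Here $wW=a'/a-x/2$, and the formula for $x'$ gives
\[
w^2V=(\tfrac16-\xi)a^2R+Y,\qquad Y=-\tfrac12\Sigma'(n,n)+2|y|^2-\tfrac14x^2-\tfrac16S .
\]
The quadratic averages show that $\langle Y\rangle_n=0$. For the test matrix, the part of $Y$ without $\Sigma'$ is $(-45c^4+42c^2-5)/4$, with mean square $4/5$. Hence
\[
\int\langle Y^2\rangle_nd\eta=\int\Big(\frac{\tr\Sigma'^2}{30}+\frac{S^2}{45}\Big)d\eta=\frac{\cal C}{60}.
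\]

For a smooth real $V$ of compact support, with transmission amplitude $1/A$ and bound states $-\kappa_j^2$, the Zakharov Faddeev identity [Ref 10] is
\[
\int_{\mathbb R}\lambda^2\log|A|^2d\lambda=\frac\pi4\int V^2d\tau-\frac{4\pi}3\sum_j\kappa_j^3 .
\]
For a real field $k$ and $-k$ label the same pair, so (\ref{Gam}) is halved. The Jacobian is the same as in (\ref{local}). This gives the fourth result,
\begin{equation}\label{R4}
\Gamma_\phi=\frac{\cal C}{1920\pi}+\frac{(\xi-\frac16)^2}{32\pi}\int R^2\sqrt{-g}\,dt-\frac1{6\pi}\Big\langle\sum_j\kappa_j^3\Big\rangle_{\hat k}.
\end{equation}

Let $\phi_0$ be the spatially constant solution equal to $1$ in the past. Then $Z\phi_0$ is the zero energy solution that is constant on the left. By Sturm's theorem the number of bound states, in every direction, is the number of zeros of $\phi_0$.

{\it The first two terms of (\ref{R4}) are therefore exact if and only if $\phi_0$ never vanishes. Otherwise they are a strict upper bound.}

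For $\xi=0$, $\phi_0=1$ and they are always exact. The isotropic case is the sum rule of [Ref 8]. For $\xi=1/6$, $(a\phi_0)''=-\frac16S\,a\phi_0$. A positive concave function on the line is constant, so $\phi_0$ has a zero unless $\Sigma\equiv0$. Thus the conformal scalar has $\Gamma_\phi<{\cal C}/1920\pi$ whenever there is any shear.

\section*{6. IMPLICATIONS FOR COSMOLOGY AND DARK MATTER}

Four consequences follow without solving any mode equation.

\medskip
1. {\it The weak field particle numbers become rigorous bounds.} For the photon $|z|\le(\Sigma_{\max}-\Sigma_{\min})/2$, so 3(b) gives $\nu\le\sinh^2(L/2)$. For the massless photino it gives $\nu\le\sin^2(L/4)$ when $L<2\pi$. The ratio $s\nu/\log(1+s\nu)$ is monotone in $\nu$. Hence
\[
1\le\frac{80\pi N_\gamma}{\cal C}\le\frac{\sinh^2(L/2)}{\log\cosh^2(L/2)},\qquad
\frac{\sin^2(L/4)}{-\log\cos^2(L/4)}\le\frac{320\pi N_F}{\cal C}\le1 ,
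\]
the second for $L<2\pi$. The relative error of the weak field numbers is $O(L^2)$.

\medskip
2. {\it Photons always outnumber their massless partners.} By (\ref{NG}), (\ref{R1}) and (\ref{R3}),
\[
N_\gamma\ge\frac{112}{31}N_F .
\]
Under either condition of 5.2 the factor is $4$, and the whole vector multiplet has $\Gamma={\cal C}/128\pi$.

\medskip
3. {\it Every anisotropic history creates photons.} By (\ref{C}) and (\ref{R1}), no photons are created if and only if $\Sigma\equiv0$. Within this class of geometries this is the converse of Parker's result for conformally flat expansion [Ref 1]. If the shear lasts a conformal time $T$, H\"older's inequality gives
\[
N_\gamma\ge\frac1{60\pi T^3}\Big(\int\sqrt S\,d\eta\Big)^4 .
\]

\medskip
4. {\it Fermionic dark matter is bounded above.} Take a free Majorana particle, such as a neutralino with its interactions neglected, in any flat Robertson Walker universe. Start from the ground state at $t_1$ and count particles relative to the ground state at $t_2$. By (\ref{R3}) the physical density satisfies
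\[
\frac{N_F}{a^3(t_2)}\le\frac{m^2}{8\pi a^3(t_2)}\int_{t_1}^{t_2}H^2a^3dt
\]
for every mass and expansion history, with the best possible constant. The proof does not use the form of $M$. So $N_F\le\frac1{8\pi}\int M'^2d\eta$ also holds for the real oscillating Yukawa mass of fermionic preheating.

\section*{7. IMPLICATIONS FOR MODELS OF ANISOTROPIC COLLAPSE}

If the stress is isotropic, Einstein's equations make $a^2\Sigma$ constant. The metric can then be diagonalised and the Hubble rates keep their order. So (\ref{R2}) holds for every such collapse and bounce that meets the assumptions of Section 4.

For example, prescribe $a^2=a_0^2(1+\eta^2/\eta_0^2)$, so that $\Sigma=\Sigma_0/(1+\eta^2/\eta_0^2)$. With $S_0=\tr\Sigma_0^2$, equation (\ref{C}) gives ${\cal C}=\pi S_0/2\eta_0+5\pi S_0^2\eta_0/12$. Therefore
\[
\Gamma_\gamma=4\Gamma_F=\frac{S_0}{320\,\eta_0}+\frac{S_0^2\,\eta_0}{384}
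\]
for a triaxial shear of any strength.

Collapse to a singularity is not covered. At a curvature singularity of Kasner type $\cal C$ diverges, and the Schwarzschild interior has curved spatial sections.

\section*{8. CONCLUSION}

The similarity noted in [Ref 3] has been made an exact reduction for photons and fermions in the general Bianchi I geometry. In the photon sector the charge is self adjoint, and the Weyl squared formula for vacuum decay is exact. In the Fermi sector the complex eigenvalues of the charge are the only correction. They are absent below a sharp threshold of anisotropy or when the Hubble rates keep their order, and the partners then obey $\Gamma_\gamma=4\Gamma_F$. In general the hermitian part of the supersymmetric hamiltonian controls them, and this bounds fermion creation for every mass.

It is not settled here whether the factor $31/28$ in (\ref{R3}) can be replaced by $1$. Massive bosons, interactions and back reaction have not been treated.

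\section*{REFERENCES}

\begin{enumerate}
\item Parker L., Phys. Rev. Lett. 21, 562 (1968).
\item Birrell N.D., Davies P.C.W., Quantum Fields in Curved Space, Cambridge University Press (1982); Parker L., Toms D., Quantum Field Theory in Curved Spacetime, Cambridge University Press (2009).
\item Patwardhan A., Bose Fermi Supersymmetry with Bogoliubov transforms in Cosmology, hep-th/0611044.
\item Zel'dovich Ya.B., Starobinsky A.A., JETP Lett. 26, 252 (1977).
\item Birrell N.D., Davies P.C.W., J. Phys. A 13, 2109 (1980); Hartle J.B., Hu B.L., Phys. Rev. D 21, 2756 (1980); Lotze K.H., Class. Quantum Grav. 3, 81 (1986).
\item Dobado A., Maroto A.L., Phys. Rev. D 60, 104045 (1999); Boasso A., Franchino-Vi\~nas S., Mazzitelli F.D., Nonlocal effective action and particle creation in $D$ dimensions, arXiv:2412.03340.
\item Franchino-Vi\~nas S.A., Mazzitelli F.D., Pla S., Conformally flat gravitational analogues to the Schwinger effect, arXiv:2602.18578.
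\item Ageeva Y.A., Stepanov M.A., Cosmological spectroscopy: from KdV invariants to universal bounds on graviton production, arXiv:2612.00124.
\item Fermion production papers: Dynamical quantum phase transitions in cosmological fermion production: A no-go theorem for monotonic expansion, arXiv:2612.41982; Logan H.E., Stolarski D., Yasin F., Analytic Approximations for Fermionic Preheating, arXiv:2604.07326.
\item Zakharov V.E., Faddeev L.D., Funct. Anal. Appl. 5, 280 (1971).
\item Zakharov V.E., Shabat A.B., Sov. Phys. JETP 34, 62 (1972); Faddeev L.D., Takhtajan L.A., Hamiltonian Methods in the Theory of Solitons, Springer (1987).
\item Witten E., Nucl. Phys. B 188, 513 (1981).
\item Klaus M., Shaw J.K., On the eigenvalues of Zakharov-Shabat systems, SIAM J. Math. Anal. 34, 759 (2003).
\item Frank R.L., Laptev A., Lieb E.H., Seiringer R., Lieb-Thirring inequalities for Schr\"odinger operators with complex-valued potentials, Lett. Math. Phys. 77, 309 (2006).
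\item Laptev A., Weidl T., Sharp Lieb-Thirring inequalities in high dimensions, Acta Math. 184, 87 (2000).
\item Kato T., J. Phys. Soc. Japan 5, 435 (1950).
\end{enumerate}

\end{document}
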